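# Embedding Multi-Charge AdS Black Holes on General Einstein Spaces: a Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the Einstein spaces on which the $U(1)^3$, $U(1)^4$ and $U(1)^2$ gauged supergravities in $D=5$, $4$ and $7$ can be embedded in ten or eleven dimensions. They are $S^5$, $S^7$ and $S^4$, and the lens-space quotients of the first two. No symmetry or supersymmetry of the internal space is assumed, although in $D=11$ the vectors are required to be Kaluza-Klein gauge fields. More generally, we show that on any Sasaki-Einstein space that is not locally round, only the R-symmetry generators satisfy the Kaluza-Klein consistency condition. For type IIB supergravity on Sasaki-Einstein spaces we classify all the massless vectors that a consistent truncation can contain, allowing massive fields of spin less than two and mixing with Betti vectors. Away from the sphere, the only possibilities are the graviphoton and the Betti vector of $T^{1,1}$.

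## 1 Introduction

The charged AdS black holes of gauged supergravity become solutions of string theory or M-theory through consistent Kaluza-Klein reductions. Cvetič et al. [1] gave non-linear ansätze for the $U(1)^3$, $U(1)^4$ and $U(1)^2$ theories on $S^5$, $S^7$ and $S^4$, and used them to identify black holes with rotating branes. The sphere reductions are now known for the full maximal supergravities [2, 3, 4], and the axions omitted in [1] have been restored [5].

Spheres are only a few of the Freund-Rubin vacua. There are infinitely many toric Sasaki-Einstein spaces in five and seven dimensions, with the same $U(1)^3$ or $U(1)^4$ isometries. Their R-symmetry gauge fields can always be retained in a consistent truncation [6, 7], as can the supergravity multiplet of any supersymmetric AdS vacuum [8]. On $T^{1,1}$ one can also keep the Betti vector, which comes from a harmonic form, together with some massive fields [9]. In this paper we ask whether any other massless vector can be kept.

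Previous results in the negative direction are limited. Duff, Nilsson, Pope and Warner [10] showed that the gauge field of a Killing vector $K$ is a source for massive gravitons unless

$$
K_aK^a+\tfrac12\nabla_aK_b\nabla^aK^b=\text{constant}. \tag{1.1}
$$

Here the internal space $M_n$ is normalised by $R_{ab}=(n-1)g_{ab}$. The work closest to ours is that of Hoxha, Martinez-Acosta and Pope [11]. They proved that (1.1) fails for the non-abelian isometries of the homogeneous circle bundles over products of projective spaces. They took this as evidence for the suggestion that massless matter multiplets cannot be retained. Generalised geometry has since given algebraic lists of the possible truncated theories [12], but it leaves open which manifolds solve the associated differential conditions.

Throughout, $M_n$ is smooth, compact, connected and oriented. We call it *round* if it has constant curvature. A *truncation* about AdS$_d\times M_n$ is a two-derivative theory of one metric and finitely many scalars $\varphi$, vectors and antisymmetric tensors, all of whose solutions are oxidised by an ansatz of the standard form

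$$
d\hat s^2=W(y,\varphi)\,ds_d^2+g_{mn}(y,\varphi)\,(dy^m+K_I^mA^I)(dy^n+K_J^nA^J). \tag{1.2}
$$

The higher-dimensional field strengths are gauge covariant. They are at most linear in $D\varphi$, the lower-dimensional field strengths and tensors, and their duals, with coefficients that may be any functions of $y$ and $\varphi$. The vacuum is at $\varphi=0$, and independent fields correspond to independent modes. The reductions cited above all have this form. A massless vector is a *Kaluza-Klein gauge field* if its linearised mode has no admixture of a harmonic form, which is automatic when $b_2(M_n)=0$.

Our results are the following.

**I.** On a non-round Sasaki-Einstein space of any dimension, a Killing vector obeys (1.1) if and only if it is a constant multiple of a Reeb vector. For such an $M_5$ or $M_7$, the Kaluza-Klein gauge fields that can be retained are therefore exactly those of the R-symmetry.

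**II.** In a truncation of type IIB supergravity on a non-round Sasaki-Einstein $M_5$, the only possible massless vector is the graviphoton, unless $M_5$ is covered by $T^{1,1}$. In that case it may be a combination of the graviphoton and the Betti vector.

**III.** Let $M_5$ be any non-round Einstein space, and consider a truncation to gravity, massless vectors and scalars. If it contains a Kaluza-Klein gauge field, or has a non-zero Chern-Simons coupling, then $M_5$ is Sasaki-Einstein and the graviphoton is the only vector.

**IV.** The $U(1)^3$ theory can be embedded on an Einstein space $M_5$ if and only if $M_5=S^5/\Gamma$ with $\Gamma\subset U(1)^3$. The $U(1)^4$ and $U(1)^2$ theories can be embedded with Kaluza-Klein gauge fields if and only if $M_7=S^7/\Gamma$ with $\Gamma\subset U(1)^4$, and $M_4=S^4$, respectively.

The cases allowed here are realised by the constructions of [1–7, 9]. What is new is that there are no others. The proofs need no explicit metric, so they cover $Y^{p,q}$ and $L^{a,b,c}$ as well as spaces known only through existence theorems.

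Sections 2, 3 and 4 treat $M_5$, $M_7$ and $M_4$. Section 5 proves the geometrical statement in I, independently of the other sections. Two further calculations are in the appendices.

We make repeated use of the Ricci-flat cone $dr^2+r^2ds^2(M_n)$, and of two known theorems.

- If the cone over a complete manifold has reducible restricted holonomy, it is flat (Gallot [13]). Einstein metrics are analytic, so it is enough that the cone be a product near one point.
- A compact Einstein space with a unit Killing vector obeying $\nabla_aK_c\nabla_bK^c=g_{ab}-K_aK_b$, that is a K-contact structure, is Sasaki-Einstein (Boyer and Galicki [14]).

We write $*$ and $\star$ for the Hodge duals in spacetime and on $M_n$, and $k$ for the 1-form dual to $K$. For 2-forms, $|\Omega|^2=\frac12\Omega_{ab}\Omega^{ab}$.

## 2 $M_5$ reduction of type IIB supergravity

### 2.1 Reduction ansätze

A consistent ansatz must work for every local solution of the lower-dimensional theory. We may therefore examine it at a spacetime point where $\varphi$, $D\varphi$, the potentials $A^I$ and the trace-free part of $\nabla_{(\mu}D_{\nu)}\varphi$ vanish, while the field strengths are arbitrary. We shall compare the terms quadratic in the field strengths at such a point. The unknown dependence of the ansatz on the scalars then drops out of the components that we use.

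Let $F^I$ denote all the independent 2-forms of the five-dimensional theory. These are the field strengths of massless or massive vectors, any 2-form fields, and the duals of any 3-form field strengths. We put $K_I=0$ for the last two types. The self-dual 5-form is

$$
\hat F_{(5)}=4(\mathrm{vol}-\epsilon_{(5)})-F^I\wedge\star\Omega_I+{*F^I}\wedge\Omega_I+\cdots . \tag{2.1}
$$

This defines 2-forms $\Omega_I$ on $M_5$. The omitted terms vanish at our point, and $dy^m$ is replaced by $dy^m+K_I^mA^I$ in all internal forms. At our point the exterior derivative of an internal form $\alpha$ is therefore $d\alpha+F^I\wedge i_{K_I}\alpha$.

For a constant vector $v^I$ write $K=v^IK_I$ and $\Omega=v^I\Omega_I$. If $v$ labels a massless vector, then $K$ is Killing or zero, and the linearised mode involves only the metric and the 5-form (see [15]). The linearised equation $d\hat F_{(5)}=0$ gives $d\Omega=0$ and $d{\star\Omega}=4\star k$. Since a Killing vector obeys $d{\star dk}=8\star k$, we have

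$$
\Omega=\tfrac12dk+\omega,\qquad \omega\ \text{harmonic}. \tag{2.2}
$$

We combine $k$ and $\Omega$ into a 2-form on the six-dimensional tangent space of the cone at $r=1$, and define its square:

$$
\Phi_v=dr\wedge k+\Omega,\qquad
\Phi_v^\#\equiv\tfrac12{*_6}(\Phi_v\wedge\Phi_v)=\tfrac12\,dr\wedge\star(\Omega\wedge\Omega)+\star(k\wedge\Omega). \tag{2.3}
$$

When $F^I=v^IF$, the quadratic part of the five-dimensional field equations has the form

$$
d{*F^I}=(v\times v)^I\,F\wedge F, \tag{2.4}
$$

since $F\wedge F$ is the only covariant 4-form quadratic in $F$. This defines $v\times v$, which encodes the Chern-Simons couplings.

We find that for every massless $v$, and every $v'$, consistency requires

$$
\langle\Phi_v,\Phi_{v'}\rangle=\text{constant on }M_5,\qquad \Phi_{v\times v}=\Phi_v^\#. \tag{2.5}
$$

These are the analogues of the relations among invariant generalised vectors in [8, 12]. We derive them from the field equations, without assuming a generalised $G$-structure.

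The Einstein equation is $\hat R_{MN}=\frac1{96}\hat F_{MPQRS}\hat F_N{}^{PQRS}$, and the Bianchi identity is $d\hat F_{(5)}=0$, up to terms quadratic in the other type IIB field strengths. Those field strengths have no component along a massless $v$, so they do not affect (2.5). The Ricci tensor of (1.2) has components

$$
\hat R_{\mu\nu}=R_{\mu\nu}-\tfrac12K_I\!\cdot\!K_J\,F^I_{\mu\rho}F^J_\nu{}^\rho+(\text{pure trace}),\qquad
\hat R_{\mu a}=\tfrac12K_{Ia}\nabla^\nu F^I_{\mu\nu}. \tag{2.6}
$$

Each of the two $F^I$ terms in (2.1) contributes $\frac14\langle\Omega_I,\Omega_J\rangle F^I_{\mu\rho}F^J_\nu{}^\rho$ to the right-hand side of the spacetime Einstein equation, up to a trace. Hence

$$
R_{\mu\nu}=\tfrac12\langle\Phi_I,\Phi_J\rangle F^I_{\mu\rho}F^J_\nu{}^\rho+(\text{pure trace}). \tag{2.7}
$$

The left-hand side does not depend on $y$, which gives the first condition in (2.5). For $v'=v$ and $\omega=0$ it is (1.1).

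Now set $F^I=v^IF$. The part of $d\hat F_{(5)}=0$ with four spacetime indices is

$$
d{*F^I}\wedge\Omega_I=F\wedge F\wedge i_K{\star\Omega}.
$$

Using $i_K{\star\Omega}=\star(k\wedge\Omega)$ and (2.4), we get $(v\times v)^I\Omega_I=\star(k\wedge\Omega)$.

In the mixed Einstein equation, the right-hand side is

$$
-\tfrac6{96}(*F)_{\mu\nu\rho}F^{\nu\rho}\,\Omega^{bc}(\star\Omega)_{abc}
=-\tfrac14\,[*(F\wedge F)]_\mu\,[\star(\Omega\wedge\Omega)]_a .
$$

Equation (2.4) gives $\nabla^\nu F^I_{\mu\nu}=-(v\times v)^I[*(F\wedge F)]_\mu$. Comparing with (2.6), we obtain $(v\times v)^Ik_I=\frac12\star(\Omega\wedge\Omega)$. This completes the derivation of (2.5).

At any point of $M_5$ there is an oriented orthonormal frame in which

$$
\Phi_v=a_1e^{12}+a_2e^{34}+a_3e^{56},\qquad
\Phi_v^\#=a_2a_3\,e^{12}+a_3a_1\,e^{34}+a_1a_2\,e^{56}. \tag{2.8}
$$

Taking $v'=v$ and then $v'=v\times v$ in (2.5), we conclude that

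$$
a_1^2+a_2^2+a_3^2\quad\text{and}\quad a_1a_2a_3\quad\text{are constant on }M_5. \tag{2.9}
$$

This holds even when $v\times v$ is massive.

### 2.2 Sasaki-Einstein spaces

Here we prove II. Let $M_5$ be Sasaki-Einstein and not round. We pass to its universal cover, which is compact. The cone has complex structure $J$, Euler vector $E=r\partial_r$ and Reeb vector $\xi=JE$.

As shown in section 5.1, every Killing vector preserves $J$. On the cone, $L=-J\nabla K$ is then Hermitian with constant trace, and

$$
X\equiv LE=-JK=\tfrac12\nabla u,\qquad u=\langle K,\xi\rangle .
$$

Harmonic 2-forms on a compact Sasaki-Einstein space are basic for the Reeb foliation, primitive, and of type $(1,1)$ [16]. It follows that

$$
\Phi_v(Y,Z)=\langle JHY,Z\rangle,\qquad H=L+B,
$$

where $B$ represents $\omega$ and is Hermitian and traceless, with $BE=0$. The eigenvalues of the $3\times3$ matrix $H$ are the $a_i$, up to an overall sign fixed by the orientation. By (2.9) and the constancy of the trace, **the eigenvalues of $H$ are constant**. Also, at $r=1$,

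$$
HE=X,\qquad \langle E,HE\rangle=u,\qquad \langle E,H^2E\rangle=|K|^2. \tag{2.10}
$$

We first show that $K$ is a constant multiple of $\xi$.

**Case 1: two eigenvalues coincide.** Then $H^2=\alpha H+\beta$ with constant coefficients. By (2.10) and homogeneity, $|K|^2=\alpha u+\beta r^2$ on the cone. The right-hand side has constant Laplacian. This is equivalent to (1.1), by (5.2) below, and I gives $K\propto\xi$.

**Case 2: the eigenvalues are distinct.** Suppose that $K$ is not a constant multiple of $\xi$, and let $p\in M_5$ be any point at which $K=\lambda\xi$. For the purposes of the local analysis at $p$, replace $K$ by $K-\lambda\xi$. This shifts both $L$ and $H$ by $-\lambda$. Then $HE=0$ at $p$, so the eigenvalues of $H$ are $0,b_1,b_2$, with $b_1b_2\neq0$.

The identity $H(H-b_1)(H-b_2)=0$ holds everywhere. With (2.10) it gives

$$
\langle X,(H-b_1-b_2)X\rangle+b_1b_2\,u=0. \tag{2.11}
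$$

For a small displacement $\zeta$ from $p$, orthogonal to $E$ and $\xi$, we have $X=L\zeta+O(\zeta^2)$ and $u=\langle\zeta,L\zeta\rangle+O(\zeta^3)$.

Harmonic forms are invariant under the flow of $K$, which fixes $p$. Hence $L$ and $B$ commute at $p$. On the transverse space we may therefore take $L=\mathrm{diag}(\ell_1,\ell_2)$ and $H=\mathrm{diag}(b_1,b_2)$. The quadratic part of (2.11), and $\mathrm{tr}B=0$, give

$$
\ell_i(\ell_i-b_i)=0,\qquad \ell_1+\ell_2=b_1+b_2 .
$$

Since $b_1b_2\neq0$, either $\ell_i=b_i$ for both $i$, or $\ell_1=\ell_2=0$. In the second case $K$ and $\nabla K$ vanish at $p$, so the shifted $K$ vanishes identically, contrary to our assumption. Thus $L=H$ at $p$, and the zero is non-degenerate in the transverse directions.

Return now to the unshifted $K$. We have shown that the set on which $K$ is parallel to $\xi$ consists of finitely many non-degenerate Reeb circles. On all of them $\mathrm{tr}L^2$ has the same value, namely the constant $\mathrm{tr}H^2$. Appendix B shows that the cone is then flat, which is a contradiction.

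So $K=c\,\xi$ in both cases, and $H=c+B$ has constant eigenvalues

$$
(c,\;c+b,\;c-b). \tag{2.12}
$$

If $b=0$, the vector is the graviphoton. If $b\ne0$, then $\sigma=\omega/b$ is the closed fundamental form of an orthogonal almost complex structure for the transverse metric. This metric is Einstein, with constant $\Lambda=6$.

We now use the pointwise form [17, section 2.2] of Sekigawa's formula [18]. For an almost Kähler Einstein metric with Einstein constant $\Lambda$, it implies

$$
\delta\vartheta\le-2\Lambda|\nabla\sigma|^2,\qquad
\vartheta=d|\nabla\sigma|^2-8\langle R(\sigma),\nabla_{\!\cdot}\,\sigma\rangle, \tag{2.13}
$$

where $R$ is the curvature operator. Being local, this applies to the transverse metric. The 1-form $\vartheta$ is basic and the Reeb orbits are geodesics, so its transverse divergence equals its divergence on $M_5$. Integrating (2.13) over $M_5$ gives $\nabla\sigma=0$.

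The transverse space is therefore locally a product of two 2-spheres of Gaussian curvature 6. Hence $M_5$ is covered by $T^{1,1}$, and $\omega$ is its Betti form. This proves II.

### 2.3 $D=5$ AdS black holes

Now let $M_5$ be any Einstein space, and suppose that all the $F^I$ are field strengths of massless vectors. We show first that a non-zero Chern-Simons coupling forces $M_5$ to be Sasaki-Einstein.

By (2.5), $\langle\Phi_v,\Phi_{v'}\rangle$ is a positive-definite inner product on the space of vectors $v$. By (2.8), the cubic form $P(v)=a_1a_2a_3$ has gradient $v\times v$. If this is not identically zero, $P$ has a positive maximum on the unit sphere, at which $v\times v=3P(v)\,v$. After rescaling we obtain a non-zero $v$ with $v\times v=v$.

The equations $a_2a_3=a_1$, $a_3a_1=a_2$ and $a_1a_2=a_3$ then force $a_i^2=1$. So $\Phi_v$ is an orthogonal complex structure at every point, and

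$$
|k|^2=1,\qquad \Omega_{ac}\Omega_b{}^c=g_{ab}-k_ak_b,\qquad|\Omega|^2=2.
$$

On the other hand, (2.2) and $\delta dk=8k$ give

$$
\int|\Omega|^2=2\int|k|^2+\int|\omega|^2 .
$$

Hence $\omega=0$. Thus $K$ defines a K-contact structure, and $M_5$ is Sasaki-Einstein by [14].

If $M_5$ is not round, every retained vector has the form (2.12), with the first entry belonging to the plane of $E$ and $\xi$. Its square is $(c^2-b^2,\;c^2-bc,\;c^2+bc)$. This must again have the form (2.12), which requires $b=0$. Only the graviphoton remains.

If instead $v\times v=0$ for all $v$, a Kaluza-Klein gauge field obeys both (1.1) and $k\wedge dk=0$, by (2.5). Appendix A shows that $M_5$ is then round. This proves III.

The three-charge black holes solve the $U(1)^3$ theory, which has three massless vectors and the coupling $F^1\wedge F^2\wedge A^3$. By III, an embedding requires $M_5=S^5/\Gamma$. This space has $b_2=0$, so the three Killing vectors are independent. They commute, and hence span a Cartan subalgebra of $so(6)$. The group $\Gamma$ must centralise this subalgebra, so $\Gamma\subset U(1)^3$.

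Conversely, the ansatz of [1] is $U(1)^3$ invariant and descends to every such quotient. This proves the first part of IV.

## 3 $M_7$ reduction of $D=11$ supergravity

### 3.1 Reduction ansätze

The eleven-dimensional Einstein equation is

$$
\hat R_{MN}=\tfrac1{12}\Big(\hat F_{MPQR}\hat F_N{}^{PQR}-\tfrac1{12}\hat g_{MN}\hat F^2\Big). \tag{3.1}
$$

We work at a spacetime point chosen as in section 2.1, with a single Kaluza-Klein gauge field excited. Then

$$
\hat F_{(4)}=6\,\epsilon_{(4)}\pm{*F}\wedge\Omega,\qquad\Omega=\tfrac12dk. \tag{3.2}
$$

The sign depends on orientation conventions and will not matter. The normalisation follows from the linearised closure of the dual form $6\,\mathrm{vol}-F\wedge\star\Omega$, since $d{\star\Omega}=6\star k$.

The second term in (3.2) contributes $\frac12|\Omega|^2F_{\mu\rho}F_\nu{}^\rho$ to the spacetime components of (3.1), up to a trace. With (2.6), this shows that $|k|^2+|\Omega|^2$ must be constant. This is the condition (1.1) of [10].

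If $M_7$ is Sasaki-Einstein and not round, section 5 shows that $K$ is a multiple of a Reeb vector. The Reeb vectors span $u(1)$, or $su(2)$ in the tri-Sasakian case. Their gauge fields can indeed be retained [6, 7]. The same argument with (2.7) applies to $M_5$, and this gives the second statement in I.

### 3.2 $D=4$ AdS black holes

Let $M_7$ be any Einstein space on which the $U(1)^4$ theory is embedded with four Kaluza-Klein gauge fields. We need only assume that the ansatz works for solutions that do not source the axions, as in [1].

Setting the four gauge fields equal and the scalars to zero gives Einstein-Maxwell theory. Let $K\neq0$ be the associated Killing vector, and take $F$ to be purely electric at our point, with $F^2=F_{\mu\nu}F^{\mu\nu}\ne0$. The scalars now vanish identically, so the internal components of (3.1) read

$$
6g_{ab}+\tfrac14F^2k_ak_b=6g_{ab}-\tfrac14F^2\,\Omega_{ac}\Omega_b{}^c+\tfrac1{12}F^2|\Omega|^2g_{ab}.
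$$

Hence

$$
k_ak_b+\Omega_{ac}\Omega_b{}^c=\tfrac13|\Omega|^2g_{ab}. \tag{3.3}
$$

The trace gives $|\Omega|^2=3|k|^2$, and (1.1) then shows that $|k|$ is constant. When $K$ is normalised to unit length, (3.3) is the K-contact condition. So $M_7$ is Sasaki-Einstein by [14].

Each of the four Killing vectors obeys (1.1). They are independent and commute, so they cannot all lie in $u(1)$ or $su(2)$. By I, $M_7$ is round. As in section 2.3, it is $S^7/\Gamma$ with $\Gamma\subset U(1)^4$, and the ansätze of [1, 5] descend to all these spaces.

## 4 $M_4$ reduction of $D=11$ supergravity

The two-charge black holes in $D=7$ solve a theory of gravity, two vectors and two scalars. The $S^4$ ansatz of [1] oxidises its solutions with $F^1\wedge F^2=0$. Suppose that these solutions can be oxidised on an Einstein space $M_4$, with Kaluza-Klein gauge fields.

Set the second gauge field to zero and write $F=F^1$. At a point chosen as before,

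$$
\hat F_{(4)}=3\,\mathrm{vol}-F\wedge\star\Omega,\qquad\Omega=\tfrac12dk. \tag{4.1}
$$

The second term again contributes $\frac12|\Omega|^2F_{\mu\rho}F_\nu{}^\rho$ to (3.1), up to a trace, so (1.1) holds.

The full ansatz for $\hat F_{(4)}$ has no term with three or four spacetime indices, because no form of these degrees is linear in $F$, $d\varphi$ or their duals. The part of $d\hat F_{(4)}=0$ with four spacetime indices is therefore

$$
F\wedge F\wedge\star(k\wedge\Omega)=0. \tag{4.2}
$$

Since $F\wedge F$ is unrestricted, $k\wedge dk=0$. By appendix A, $M_4$ is round, and since it is oriented it is $S^4$. This completes the proof of IV.

## 5 Killing vectors on generic Sasaki-Einstein spaces

We now prove the first statement in I, for $M$ of any dimension $2m-1$. The idea is that (1.1) gives a linear equation for the Kähler potential of the cone, and that this equation forces the cone to split. All derivatives and norms in this section refer to the cone.

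### 5.1 The consistency condition on the cone

We pass to the universal cover and assume that the cone is not flat. It is irreducible by [13], so by Berger's classification its holonomy is $SU(m)$ or $Sp(m/2)$. The space of parallel 2-forms has dimension 1 or 3 respectively, and each non-zero element is a multiple of a Kähler form.

The flow of a Killing vector $K$ rotates this odd-dimensional space, and so fixes a direction in it. Thus $K$ preserves a parallel complex structure $J$. For $m=3$ this $J$ is unique up to sign. Let $E=r\partial_r$ and $\xi=JE$, so that $\nabla_YE=Y$, $\nabla_Y\xi=JY$ and $[K,\xi]=0$.

The endomorphism $L=-J\nabla K$ is symmetric and commutes with $J$. Put $u=\langle K,\xi\rangle$. Using $\nabla_EK=K$, we find

$$
du(Y)=\langle\nabla_YK,JE\rangle+\langle K,JY\rangle=-2\langle JK,Y\rangle .
$$

Therefore

$$
X\equiv-JK=LE=\tfrac12\nabla u,\qquad\nabla X=L. \tag{5.1}
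$$

A Killing vector on a Ricci-flat space obeys $\nabla^2K=0$. It follows that $\nabla^2u=2\,\mathrm{tr}_{\mathbb R}L$ is constant. It also follows that $f=|K|^2$ obeys

$$
\nabla^2f=2\,\nabla_AK_B\nabla^AK^B. \tag{5.2}
$$

The right-hand side is four times the expression in (1.1). So (1.1) says precisely that $\nabla^2f$ is constant. This holds for $K=\xi$, since $f=r^2$. We now assume (1.1) and prove that $K\propto\xi$.

First we show that $f$ generates a second isometry. This is the standard Matsushima argument (see [19]), which is short on the cone. Define

$$
S(Y,Z)=\tfrac12\big[\nabla df(Y,Z)-\nabla df(JY,JZ)\big].
$$

The divergence of the first term is proportional to $d\nabla^2f=0$. The divergence of the second is linear in the Ricci form, which vanishes. Hence $|S|^2=\mathrm{div}(S\nabla f)$.

From $Ef=2f$ and $\xi f=0$ we get $\nabla df(E,Y)=df(Y)=\nabla df(\xi,JY)$. So $S(E,\cdot)=0$, and $S\nabla f$ has no flux through a surface of constant $r$. Integration over $1\le r\le2$ gives $S=0$.

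Thus $X'=\frac12\nabla f$ is holomorphic and $K'=JX'$ is Killing. The vector $K'$ preserves $r$ because $\xi f=0$, and it commutes with $K$ because $Kf=0$.

The function $\rho=r^2$ is a Kähler potential for the cone. From (5.1) we have $X\rho=2u$ and $Xu=2f$, while $X'\rho=Ef=2f$. We thus arrive at the linear equation

$$
X(X\rho)=2X'\rho . \tag{5.3}
$$

### 5.2 Splitting of the cone

Subtract a constant multiple of $\xi$ from $K$ so that the minimum of $u$ on $M$ is zero. This changes $f$ by a combination of $u$ and $r^2$, and so preserves (1.1). At a minimum point $p$ we have $du=0$ on the cone. Hence $K$ and $K'$ vanish at $p$, and

$$
\nabla X=L\ge0,\qquad\nabla X'=L^2\qquad\text{at }p .
$$

If $L=0$ at $p$, then $K$ vanishes identically, which is the desired result.

Suppose instead that $L$ has $q\ge1$ positive eigenvalues $\lambda_1,\dots,\lambda_q$ at $p$, as a complex matrix. Since $LE=0$ there, $q<m$. The flows of $K$ and $K'$ lie in a compact torus of holomorphic isometries that fix $p$. By Cartan's linearisation theorem, there are holomorphic coordinates $(w^a,z^j)$ centred at $p$ in which

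$$
X=\sum_{j=1}^q\lambda_j\,(z^j\partial_j+\bar z^j\bar\partial_j),\qquad
X'=\sum_{j=1}^q\lambda_j^2\,(z^j\partial_j+\bar z^j\bar\partial_j). \tag{5.4}
$$

The potential $\rho$ is real analytic, so we may expand it as $\sum\rho_{\alpha\beta}(w,\bar w)\,z^\alpha\bar z^\beta$, with multi-indices $\alpha$ and $\beta$. Invariance under $K$ and $K'$ requires, for every term that occurs,

$$
\sum\lambda_j\alpha_j=\sum\lambda_j\beta_j,\qquad\sum\lambda_j^2\alpha_j=\sum\lambda_j^2\beta_j .
$$

Equation (5.3) then becomes $(\sum\lambda_j\alpha_j)^2=\sum\lambda_j^2\alpha_j$, or

$$
\sum_j\lambda_j^2\,\alpha_j(\alpha_j-1)+2\sum_{j<l}\lambda_j\lambda_l\,\alpha_j\alpha_l=0. \tag{5.5}
$$

All the $\lambda_j$ are positive, so $\sum\alpha_j\le1$. The same holds for $\beta$, and $\alpha=0$ if and only if $\beta=0$. The series therefore terminates:

$$
\rho=\rho_0(w,\bar w)+h_{j\bar l}(w,\bar w)\,z^j\bar z^l. \tag{5.6}
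$$

The determinant of $\partial\bar\partial\rho$ is $\det h\,\det(\gamma+\Theta)$, where $\gamma_{a\bar b}=\partial_a\partial_{\bar b}\rho_0$ is positive definite and

$$
\Theta_{a\bar b}=\big(\partial_a\partial_{\bar b}h-\partial_ah\,h^{-1}\partial_{\bar b}h\big)_{j\bar l}\,z^j\bar z^l. \tag{5.7}
$$

Ricci-flatness says that the logarithm of this determinant is pluriharmonic. At fixed $w$ it is invariant under $z\to e^{it}z$, so by the mean-value property it is independent of $z$. Rescaling $z$ gives $\det(1+s\gamma^{-1}\Theta)=1$ for all small $s\ge0$. Since $\Theta$ is Hermitian, it must vanish.

But $\Theta$ is the curvature of the Hermitian metric $h$. A holomorphic, $w$-dependent linear transformation of the $z^j$ therefore brings (5.6) to the form

$$
\rho=\rho_0(w,\bar w)+\sum_j|z^j|^2 .
$$

Near $p$ the cone is thus a product with a factor $\mathbb C^q$, where $0<q<m$. By [13] it is flat, contrary to our assumption. Hence the original $K$ is a constant multiple of $\xi$, and I is proved.

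## 6 Conclusions

We have shown that the spheres used in [1], and their lens-space quotients, are the only Einstein spaces that support the corresponding multi-charge embeddings. On Sasaki-Einstein spaces the known truncations already contain every Kaluza-Klein gauge field that can be retained. In five dimensions they contain every massless vector that can be retained. In particular, no truncation on a $Y^{p,q}$ or $L^{a,b,c}$ that is not locally homogeneous contains a flavour or baryonic gauge field, whatever massive scalars, vectors or tensors are added.

These statements concern reduction ansätze. They do not forbid individual ten- or eleven-dimensional black holes with such charges. They show that such solutions cannot be obtained by oxidation from a truncation of the standard form.

Some questions remain open. We have not treated warped vacua, or mixing with Betti vectors in $D=11$. We also have no analogue of I for proper weak $G_2$ spaces.

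The hypotheses of I cannot simply be dropped. Any Killing vector of constant length on an Einstein space obeys (1.1), and such vectors exist on the non-supersymmetric spaces $T^{p,q}$. Smoothness is needed too. On a product of two Calabi-Yau cones, each of the two Reeb vectors obeys (1.1), but the base of the product is singular unless the cone is flat.

## Appendices

## A Hypersurface-orthogonal Killing vectors

Let $M_n$ be Einstein, with a Killing vector $K\ne0$ that obeys (1.1) and $k\wedge dk=0$. We show that $M_n$ is round. The argument is a cone version of the Bochner method for static metrics [20].

The vector $K$ is also hypersurface-orthogonal on the cone. Where $N=|K|$ is non-zero, the cone metric is therefore locally $N^2d\psi^2+h$, with $K=\partial_\psi$. Ricci-flatness gives

$$
\nabla_h^2N=0,\qquad\mathrm{Ric}(h)=N^{-1}\nabla dN .
$$

Since $\nabla_AK_B\nabla^AK^B=2|dN|^2$, condition (1.1) says that $|dN|$ is a constant, which we scale to 1. Then $\nabla dN(\nabla N,\cdot)=0$, and Bochner's formula for $h$ becomes

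$$
0=\tfrac12\nabla_h^2|dN|^2=|\nabla dN|^2+N^{-1}\nabla dN(\nabla N,\nabla N)=|\nabla dN|^2 .
$$

So $h=dN^2+h'$, with $h'$ independent of $N$. The cone is locally the product of $h'$ with the flat plane $dN^2+N^2d\psi^2$, and is flat by [13].

## B Calculation of the curvature integral

Let $M_5$ be Sasaki-Einstein, with contact form $\eta$, and let $K$ be a Killing vector that preserves $J$. Suppose that $k_\perp=k-u\,\eta$ vanishes only on finitely many Reeb circles, and non-degenerately. Suppose also that $\mathrm{tr}(\nabla K)^2$, computed on the cone, has the same value $c_0$ on all these circles. We show that the cone is flat, using Bott's residue argument [21].

Let $R$ be the curvature 2-form of the cone, restricted to $M_5$. Since $i_\xi R=0$, the forms

$$
P_4=\mathrm{tr}(R\wedge R),\qquad P_2=2\,\mathrm{tr}(\nabla K\,R),\qquad P_0=\mathrm{tr}(\nabla K)^2-c_0
$$

are basic. The Killing identity $\nabla_Y\nabla K=R(Y,K)$ and the Bianchi identity give

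$$
dP_0=-i_KP_2,\qquad dP_2=-i_KP_4. \tag{B.1}
$$

Away from the circles, $\theta=k_\perp/|k_\perp|^2$ is basic, with $i_K\theta=1$ and $i_Kd\theta=0$. Every basic 5-form vanishes. Contracting $K$ into $\theta\wedge P_4$, $\theta\wedge d\theta\wedge P_2$ and $\theta\wedge d\theta\wedge d\theta$ therefore gives

$$
P_4=-\theta\wedge dP_2,\qquad d\theta\wedge P_2=-\theta\wedge d\theta\wedge dP_0,\qquad d\theta\wedge d\theta=0 .
$$

It follows that

$$
P_4=d\beta,\qquad\beta=\theta\wedge P_2-P_0\,\theta\wedge d\theta. \tag{B.2}
$$

Since $d\eta\wedge\beta$ is a basic 5-form, $\eta\wedge P_4=-d(\eta\wedge\beta)$.

Remove tubes of radius $\varepsilon$ around the circles. On their boundaries $\theta=O(\varepsilon^{-1})$, $d\theta=O(\varepsilon^{-2})$ and $P_0=O(\varepsilon)$, so $\beta=O(\varepsilon^{-2})$. The boundaries have volume $O(\varepsilon^3)$. Letting $\varepsilon\to0$ in Stokes' theorem gives

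$$
\int_{M_5}\eta\wedge\mathrm{tr}(R\wedge R)=0. \tag{B.3}
$$

The cone is Ricci-flat Kähler and $i_ER=i_\xi R=0$. Each 2-form $R_{AB}$ is therefore transverse, primitive and of type $(1,1)$, and so is anti-self-dual on the transverse 4-space. Consequently

$$
\eta\wedge\mathrm{tr}(R\wedge R)=\sum_{A,B}|R_{AB}|^2\,\mathrm{vol}
$$

in the Sasakian orientation, and (B.3) forces $R=0$.
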